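\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hf}{\tfrac12}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The singular locus of a Schubert variety]
{The singular locus of a Schubert variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of the components of the singular
locus of a Schubert variety of type A, due to Manivel, Billey--Warrington,
Kassel--Lascoux--Reutenauer and Cortez. The components are read directly from
the zeros of a difference of rank functions. We also recover the conjecture of
Lakshmibai and Sandhya.
\end{abstract}
\maketitle

\section{Statement of the result}

Fix a complete flag $V_\bullet$ in an $n$-dimensional vector space over an
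algebraically closed field of characteristic zero. For $w\in\mathfrak S_n$ put
$r_w(p,q)=\#\{i\le p : w(i)\le q\}$. The Schubert variety $X_w$ consists of
the complete flags $F_\bullet$ such that $\dim(F_p\cap V_q)\ge r_w(p,q)$ for
all $p,q$. Its dimension is the number of inversions of $w$. The inclusion
$X_x\subset X_w$, the Bruhat relation $x\le w$ and the inequality $r_x\ge r_w$
are equivalent (see \cite{book}). The singular locus of $X_w$ is closed and
stable under the stabilizer of $V_\bullet$, so it is a union of varieties $X_x$.
Besides such textbook facts, we use only the following result.

\medskip\noindent{\bf Theorem (Lakshmibai--Seshadri \cite{lse}).}
{\em For $x\le w$, the dimension of the tangent space to $X_w$ at a general
point of $X_x$ is the number of transpositions $t$ such that $xt\le w$.}

\medskip
Lakshmibai and Sandhya \cite{ls} showed that $X_w$ is singular exactly when $w$
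contains a pattern 4231 or 3412, and proposed a list of components for its
singular locus. Gasharov \cite{ga} proved that $X_w$ is singular along their
candidates. The components were determined in 2001 by Manivel \cite{ma}, Billey
and Warrington \cite{bw}, Kassel, Lascoux and Reutenauer \cite{klr}, and Cortez
\cite{co}. The first three proofs study how the dimension of the tangent space
varies with $x$; the fourth uses quasi-resolutions.

Let us write out their answer in coordinates. A point $a=(a_1,a_2)$ of the plane
has row $a_1$, increasing downwards, and column $a_2$, increasing to the right.
We write $a\prec b$ if $a_1<b_1$ and $a_2<b_2$. For sets of points, the words
comparable, antichain, maximal and minimal refer to this order. The \emph{dots}
of $w$ are the points $(i,w(i))$. A \emph{configuration} is a set $\Gamma$ of
dots of $w$ of one of two types.

\smallskip\noindent\emph{Type 4231.} It consists of two nonempty antichains
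$A,B$ with $a\prec b$ for all $a\in A$, $b\in B$, a dot $P$ above and to the
right of all of $A\cup B$, and a dot $Q$ below and to the left of all of
$A\cup B$. Its \emph{frame} is the rectangle $[P_1,Q_1]\times[Q_2,P_2]$.

\smallskip\noindent\emph{Type 3412.} It consists of four dots $N,E,W,S$ with
\[N_1<E_1<W_1<S_1,\qquad W_2<S_2<N_2<E_2,\]
and of three possibly empty antichains
\begin{gather*}
A\subset(N_1,E_1)\times(W_2,S_2),\qquad B\subset(W_1,S_1)\times(N_2,E_2),\\
M\subset(E_1,W_1)\times(S_2,N_2),
\end{gather*}
such that $M=\emptyset$ or $A=B=\emptyset$. Its \emph{frame} is the union of
$[N_1,W_1]\times[W_2,N_2]$ and $[E_1,S_1]\times[S_2,E_2]$.

\smallskip
In both types, the \emph{shadow} of $(A,B)$ is the set of points $c$ such that
$c\prec a$ for some $a\in A$, or $b\prec c$ for some $b\in B$. The \emph{region}
$\Delta$ of $\Gamma$ is the frame minus the shadow. It is a closed polygon
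containing $\Gamma$. The configuration is called \emph{minimal} if $\Delta$
contains no other dot of $w$. These are the minimal configurations of \cite{ma},
with minimality phrased as in \cite[\S1]{ma2}.

Arrange the dots of $\Gamma$, except those of $M$, in the cyclic order
\[P,B,Q,A\qquad\text{or}\qquad N,E,B,S,W,A,\]
reading $B$ downwards and $A$ upwards. Move each of them, within its column, to
the row of the next one. This turns $w$ into a permutation $u$
(Figure~\ref{fig}). Let $C(w)$ be the set of permutations $u$ arising in this
way from minimal configurations.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.48cm,y=-.48cm,font=\scriptsize]
\begin{scope}
\draw[fill=gray!25] (6,1)--(6,4)--(5,4)--(5,5)--(4,5)--(4,6)--(1,6)--(1,3)
 --(2,3)--(2,2)--(3,2)--(3,1)--cycle;
\foreach \x/\y in {6/1,3/2,2/3,5/4,4/5,1/6} \fill (\x,\y) circle (2pt);
\foreach \x/\y in {6/4,5/5,4/6,1/3,2/2,3/1}
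 \draw[fill=white] (\x,\y) circle (2pt);
\node at (6.6,.7) {$P$}; \node at (.4,6.3) {$Q$};
\node at (2.9,2.8) {$A$}; \node at (4.1,4.2) {$B$};
\end{scope}
\begin{scope}[xshift=4.1cm]
\draw[fill=gray!25] (4,1)--(4,3)--(6,3)--(6,5)--(5,5)--(5,6)--(3,6)--(3,4)
 --(1,4)--(1,2)--(2,2)--(2,1)--cycle;
\foreach \x/\y in {4/1,2/2,6/3,1/4,5/5,3/6} \fill (\x,\y) circle (2pt);
\foreach \x/\y in {4/3,6/5,5/6,3/4,1/2,2/1}
 \draw[fill=white] (\x,\y) circle (2pt);
\node at (4.6,.7) {$N$}; \node at (6.6,2.7) {$E$};
\node at (.4,4.3) {$W$}; \node at (2.4,6.3) {$S$};
\node at (2.5,2.5) {$A$}; \node at (4.5,4.5) {$B$};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw[fill=gray!25] (5,1)--(5,2)--(6,2)--(6,6)--(2,6)--(2,5)--(1,5)--(1,1)
 --cycle;
\foreach \x/\y in {5/1,6/2,4/3,3/4,1/5,2/6} \fill (\x,\y) circle (2pt);
\foreach \x/\y in {5/2,6/6,2/5,1/1} \draw[fill=white] (\x,\y) circle (2pt);
\node at (5.6,.7) {$N$}; \node at (6.6,1.7) {$E$};
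\node at (.4,5.3) {$W$}; \node at (1.4,6.3) {$S$};
\node at (4.1,4.1) {$M$};
\end{scope}
\end{tikzpicture}
\caption{Three configurations ($\bullet$), their regions, and the new dots of
$u$ ($\circ$).}\label{fig}
\end{figure}

\begin{theo}\label{main}
The singular locus of $X_w$ has exactly the varieties $X_u$, $u\in C(w)$, as its
irreducible components.
\end{theo}

Like the proofs in \cite{ga,ma,bw}, ours compares two counts across a
transposition. The difference is that we record the set where $r_x=r_w$, and
keep this set \emph{fixed} while a permutation climbs from $x$ to $w$. The
comparison then reduces to a union and an intersection of two sets, which
replace the eighteen cases of \cite[\S2]{ma}. Moreover, the resulting conditions
involve only $w$ and the fixed set. A minimal configuration can therefore be
found at once among the dots of $w$, without carrying configurations along a
Bruhat chain as in \cite[\S4]{ma}.

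Section 2 contains this count. In Section 3 we check that the $X_u$,
$u\in C(w)$, lie in the singular locus and that none contains another
(Propositions \ref{sing} and \ref{anti}). In Section 4 we show that they cover
it (Proposition \ref{cover}). These three statements together are
Theorem~\ref{main}. Section 5 derives the conjecture of Lakshmibai and Sandhya.

\section{Preliminaries}

We evaluate rank functions at \emph{sites}, the points with both coordinates in
$\{\hf,\tfrac32,\dots,n+\hf\}$. Thus $r_w(z)$ counts the dots $a\prec z$ of $w$.
Let $R(a,b)$ be the set of sites $z$ with $a\prec z\prec b$, and let $\chi$
denote a characteristic function on sites.

If $b\prec c$ are dots of a permutation $y$, \emph{exchanging} them means
replacing them by $b'=(b_1,c_2)$ and $c'=(c_1,b_2)$. This subtracts
$\chi_{R(b,c)}$ from $r_y$, and such exchanges generate the Bruhat order. When
$u$ is formed from a configuration, minimal or not, the rising dots trace the
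left border of $\Delta$ and the falling dots trace its right border. Hence
\begin{equation}\label{region}
r_u=r_w+\chi_\Delta .
\end{equation}

Now fix $x\le w$ and put $d=r_x-r_w\ge0$. A \emph{zero} is a site where $d=0$,
and $D$ is the set of the other sites. (The set of zeros also plays a role in
\cite{ma2,la}.) All sites in the first or last row or column are zeros. The
construction of $d$ commutes with the reflection in the main diagonal. It also
commutes with the half-turn of the square, because the number of dots $\prec z$
minus the number of dots $\succ z$ is the same for all permutations. The word
``symmetry'' refers to these two operations.

Three integer points $a\prec b\prec c$ divide $R(a,c)$ into four quarters
meeting at $b$. We call $(a,b,c)$ a \emph{bowtie} if the quarters $R(a,b)$ and
$R(b,c)$ lie in $D$, while each of the other two contains a zero. This is a
variant of the type B configurations of \cite{ma}, in which the points need not
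be dots. We also consider the condition
\begin{equation}\tag{$*$}
\text{$w$ has two dots $a\prec b$ such that $R(a,b)\subset D$.}
\end{equation}

\begin{prop}\label{crit}
If $X_w$ is singular along $X_x$, then $(*)$ holds or there is a bowtie.
Conversely, if $(*)$ holds or three dots of $x$ form a bowtie, then $X_w$ is
singular along $X_x$.
\end{prop}

\begin{proof}
Let $R_0(a,b)$ be the set of zeros in $R(a,b)$. For any permutation $y$, let
$\nu(y)$ be the number of pairs $(a,b)$ of dots of $y$ with
$R_0(a,b)\neq\emptyset$. The zeros are always those of $r_x-r_w$.

The transpositions $t$ with $xt\not\le w$ are the exchanges of the pairs counted
by $\nu(x)$. So $\nu(x)$ is the codimension of the tangent space to $X_w$ at a
general point of $X_x$. On the other hand, the codimension of $X_w$ in the flag
variety is the number of all pairs $a\prec b$ of dots of $w$. So
$\nu(w)\le\operatorname{codim}X_w$, with strict inequality exactly when $(*)$
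holds.

Let $y'$ be obtained from $y$ by exchanging dots $b\prec c$ with
$R(b,c)\subset D$. Neither $(b,c)$ nor the new pair $b',c'$ is counted by $\nu$,
and the pairs of unmoved dots contribute equally to $\nu(y)$ and $\nu(y')$. If
$a$ is an unmoved dot, then, since $R(b,c)$ contains no zero,
\[
R_0(a,b)=R_0(a,b')\cap R_0(a,c'),\qquad R_0(a,c)=R_0(a,b')\cup R_0(a,c').
\]
So $(a,b)$ and $(a,c)$ together contribute at most as much as $(a,b')$ and
$(a,c')$. They contribute less exactly when $R_0(a,b')$ and $R_0(a,c')$ are
nonempty and disjoint, that is, when $(a,b,c)$ is a bowtie. The pairs ending in
$a$ are symmetric. Thus $\nu(y)\le\nu(y')$, with strict inequality exactly when
there is a bowtie $(a,b,c)$ or $(b,c,a)$ with $a$ a dot of $y$.

Join $x$ to $w$ by a chain of exchanges $x=y_0<\dots<y_k=w$. The characteristic
functions of their rectangles add up to $d$, so all these rectangles lie in $D$.
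Therefore
\[\nu(x)=\nu(y_0)\le\dots\le\nu(y_k)=\nu(w)\le\operatorname{codim}X_w,\]
and $X_w$ is singular along $X_x$ if and only if one of these inequalities is
strict. This proves the first assertion and the sufficiency of $(*)$. If dots
$a,b,c$ of $x$ form a bowtie, exchanging $b$ and $c$ gives a permutation
$y_1\le w$. A chain starting with this step has $\nu(y_0)<\nu(y_1)$.
\end{proof}

To locate dots of $w$ we use inclusion--exclusion, as in \cite{bw}. For sites
$(i,j)\prec(p,q)$, let $n_x$ and $n_w$ be the numbers of dots of $x$ and of $w$
in $[i,p]\times[j,q]$. Then
\begin{equation}\label{box}
d(i,j)+d(p,q)-d(i,q)-d(p,j)=n_x-n_w .
\end{equation}

\begin{lemm}\label{spread}
Let $z=(p,q)$ be a zero, and let $(p,j)\in D$ with $j<q$.
\begin{enumerate}
\item[(a)] If $c=(i,j)$ is a site with $i<p$, and no dot $e$ of $w$ satisfies
$c\prec e\prec z$, then $c\in D$.
\item[(b)] Some dot of $w$ lies above row $p$, between columns $j$ and $q$.
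\end{enumerate}
\end{lemm}

\begin{proof}
In (a) we have $n_w=0$, so \eqref{box} gives $d(c)\ge d(p,j)>0$. Part (b)
follows, since $(\hf,j)$ is a zero.
\end{proof}

\section{The irreducible components of the singular locus}

Let $u\in C(w)$ come from a minimal configuration $\Gamma$ with region $\Delta$.
In type 4231 we have $R(a,b)\subset\Delta$ for all $a\in A$, $b\in B$, since $A$
and $B$ are antichains. In type 3412 the two sites
\[z=(E_1-\hf,\,N_2+\hf),\qquad z'=(W_1+\hf,\,S_2-\hf)\]
lie outside the frame, hence outside $\Delta$.

\begin{prop}\label{sing}
For $u\in C(w)$, the variety $X_w$ is singular along $X_u$.
\end{prop}

\begin{proof}
Apply Proposition \ref{crit} with $x=u$. By \eqref{region}, $D$ is the set of
sites of $\Delta$. In type 4231, condition $(*)$ holds. In type 3412, the dots
$W,N,E$ move to points $(s,W_2)$, $(E_1,N_2)$, $(t,E_2)$ with $s<E_1<W_1<t$.
Between rows $s$ and $t$ the region coincides with the frame. So these three
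dots of $u$ form a bowtie, the required zeros being $z$ and $z'$.
\end{proof}

\begin{prop}\label{anti}
If $u,u'\in C(w)$ and $u\le u'$, then $u=u'$.
\end{prop}

\begin{proof}
Use primed capitals for the data defining $u'$. By \eqref{region} we have
$\Delta'\subset\Delta$, so $\Gamma'\subset\Gamma$ by minimality. It suffices to
show that the two frames coincide and that $A'\subset A$, $B'\subset B$, for
then $\Delta'\supset\Delta$.

Let $\Gamma$ have type 4231. Its comparable pairs are those of $A\times B$. If
$\Gamma'$ had type 3412, the relations $N'\prec E'$ and $W'\prec S'$ would give
$N'\prec S'$, which is false. So $\Gamma'$ has type 4231, with $A'\subset A$ and
$B'\subset B$. The dots $P',Q'$ are incomparable with those of $A'$ and of $B'$,
so they lie neither in $B$ nor in $A$. They are therefore $P,Q$.

Let $\Gamma$ have type 3412. Its comparable pairs are those of
$(A\cup\{N\})\times(B\cup\{E\})$, whose rectangles contain $z$, and those of
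$(A\cup\{W\})\times(B\cup\{S\})$, whose rectangles contain $z'$. None of these
rectangles lies in $\Delta'$, so $\Gamma'$ has type 3412. Now $(N',S')$ and
$(W',E')$ are incomparable pairs in $(A\cup\{N,W\})\times(B\cup\{E,S\})$, and
the only such pairs are $(N,S)$ and $(W,E)$. Since $N'$ is above $W'$, we get
$(N',E',W',S')=(N,E,W,S)$. The inclusions $A'\subset A$, $B'\subset B$ follow.
\end{proof}

\section{Maximality}

\begin{prop}\label{cover}
If $X_w$ is singular along $X_x$, then $x\le u$ for some $u\in C(w)$.
\end{prop}

\begin{proof}
By \eqref{region}, we must find a minimal configuration whose region has all its
sites in $D$. Throughout this proof, ``dot'' means dot of $w$.

\medskip\noindent\emph{First case: $(*)$ holds.}
Choose dots $a\prec b$ with $R(a,b)\subset D$ and with $b_1-a_1$ as small as
possible. Widen $R(a,b)$ to the left and to the right until it meets a zero on
each side. We obtain zeros $z=(p,q')$ and $z'=(p',q)$, with $p,p'\in(a_1,b_1)$
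and $q<a_2<b_2<q'$, such that
\begin{equation}\label{band}
\text{all sites of $(a_1,b_1)\times(q,q')$ lie in $D$.}
\end{equation}

Consider the dots in the vertical strip between columns $q$ and $q'$. None has
its row in $(a_1,b_1)$. Indeed, such a dot $e$ would satisfy $a\prec e$ or
$e\prec b$, and by \eqref{band} this pair would contradict the choice of $a,b$.
So each dot of the strip is \emph{upper} (row $\le a_1$) or \emph{lower}
(row $\ge b_1$). Let $\cA$ be the antichain of maximal upper dots, and $\cB$
that of minimal lower dots. Then $a\in\cA$ and $b\in\cB$. By
Lemma~\ref{spread}(b), applied to $z$ and $(p,q'-1)$, the rightmost dot of the
strip is upper, so it lies in $\cA$. By symmetry the leftmost one lies in $\cB$.

Read $\cA\cup\cB$ from left to right. The list starts in $\cB$, ends in $\cA$,
and has $a$ before $b$. It therefore contains, consecutively, a dot $Q\in\cB$, a
nonempty run $A\subset\cA$, a nonempty run $B\subset\cB$, and a dot $P\in\cA$.
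Since $\cA$ and $\cB$ are antichains, these form a configuration of type 4231.
Let $\Delta$ be its region.

\emph{No point $c\in\Delta$ satisfies $c\prec e$ for an upper dot $e$.}
Otherwise we could take $e\in\cA$. This dot would be below $P$, hence to the
left of $P$, and it would be to the right of $Q$. So it would belong to $A$, and
$c$ would be in the shadow. By symmetry, no $c\in\Delta$ satisfies $e\prec c$
for a lower dot $e$.

It follows that every dot in $\Delta$ belongs to $\cA\cup\cB$. As its column
lies in $[Q_2,P_2]$, it belongs to the configuration, which is thus minimal.
Finally, let $c=(i,j)$ be a site of $\Delta$. If $a_1<i<b_1$, then $c\in D$ by
\eqref{band}. If $i<a_1$, a dot $e$ with $c\prec e\prec z$ would be upper, so
there is none. Since $(p,j)\in D$ by \eqref{band}, Lemma~\ref{spread}(a) gives
$c\in D$. The case $i>b_1$ is symmetric.

\medskip\noindent\emph{Second case: $(*)$ fails.}
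By Proposition \ref{crit} there is a bowtie. In its upper right and lower left
quarters, choose zeros $z=(p,q')$ and $z'=(p',q)$ as close as possible to its
middle point. Then $p<p'$, $q<q'$, and $z,z'$ are the only zeros in the
rectangle $\Omega=[p,p']\times[q,q']$.

The lines bounding $\Omega$ cut the plane into nine zones. By
Lemma~\ref{spread}(b) and symmetry, each of the four zones sharing a side with
$\Omega$ contains a dot. Let $N,E,S,W$ be the dots nearest to $\Omega$ in the
zones above it, to its right, below it and to its left. Let $M$ be the set of
dots in $\Omega$. Let $A$ consist of the maximal dots of $(N_1,p)\times(W_2,q)$,
and $B$ of the minimal dots of $(p',S_1)\times(q',E_2)$. Let $\Sigma$ be the set
\[\bigl([N_1,p')\times[W_2,q')\bigr)\ \cup\ \bigl((p,S_1]\times(q,E_2]\bigr)\]
minus the shadow of $(A,B)$. By construction, the only dots in $\Sigma$ are
$N,E,S,W$ and those of $A,B,M$.

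\emph{Every site $c=(i,j)$ of $\Sigma$ lies in $D$.} By symmetry we may assume
that $c$ is in the first of the two rectangles. By the choice of $N$, $W$ and
$A$, every dot $e$ with $c\prec e\prec(p',q')$ lies in $\Omega$. In particular,
no dot satisfies $c\prec e\prec z$ or $c\prec e\prec z'$. If $i\ge p$ and
$j\ge q$, then $c$ is a site of $\Omega$ other than $z,z'$, so $c\in D$. If
$i\ge p$ and $j<q$, apply the reflected form of Lemma~\ref{spread}(a) to $z'$
and $(i,q)\in D$. If $i<p$, then $(p,j)\in D$ by the cases just treated, and
Lemma~\ref{spread}(a) applies with the zero $z$.

Since $(*)$ fails, there are thus no dots $e\prec f$ with $R(e,f)\subset\Sigma$.
But $\Sigma$ contains the rectangles $[N_1,S_1]\times(q,q')$ and
$(p,p')\times[W_2,E_2]$. So $M\cup\{N,S\}$ and $M\cup\{E,W\}$ are antichains,
which gives
\[S_2<N_2,\qquad E_1<W_1,\qquad M\subset(E_1,W_1)\times(S_2,N_2).\]
The set $\Sigma$ also contains $R(a,m)$ whenever $a\in A$ and $m\in M$, and
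$R(m,b)$ whenever $m\in M$ and $b\in B$. So $M=\emptyset$ or $A=B=\emptyset$.
Our dots therefore form a configuration of type 3412. Its region is contained in
$\Sigma$, so it contains no other dot and has all its sites in $D$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Lakshmibai--Sandhya conjecture}

Suppose that four values $\alpha<\beta<\gamma<\delta$ form the pattern 4231 in
$w$ and 2143 in $x$, or the pattern 3412 in $w$ and 1324 in $x$. Rearranging
them inside $w$ in the order they have in $x$ gives a permutation $\hat x$.
Rearranging them inside $x$ in the order they have in $w$ gives a permutation
$\hat w\ge x$. Let $Z(w)$ be the set of those $x$ for which $\hat x\le x$ and
$\hat w\le w$, for some such choice of values. The conjecture of \cite{ls} says
that the Bruhat-maximal elements of $Z(w)$ index the components of the singular
locus of $X_w$. We deduce it in the same two steps as \cite[\S5]{ma}; the first
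is Gasharov's theorem \cite{ga}.

The four values define configurations of four dots in $w$ and in $\hat w$. Call
their regions $\Delta^+$ and $\Delta^-$, respectively. By \eqref{region}, the
conditions $\hat w\le w$ and $\hat x\le x$ amount to
\begin{equation}\label{sandwich}
\chi_{\Delta^-}\le d\le\chi_{\Delta^+}.
\end{equation}

\begin{lemm}\label{gash}
If $x\in Z(w)$, then $X_w$ is singular along $X_x$.
\end{lemm}

\begin{proof}
We use Proposition \ref{crit}. Let $i<j<k<l$ be the rows of the four values in
$x$. Note that $d\le1$ and $\Delta^-\subset\Delta^+$.

For the pattern 3412, comparing the top rows of the two regions gives
$w^{-1}(\gamma)\le i<x^{-1}(\gamma)$. Hence
$d(i+\hf,\gamma+\hf)=d(i+\hf,\gamma-\hf)-1$, and $(i+\hf,\gamma+\hf)$ is a zero.
By symmetry so is $(l-\hf,\beta-\hf)$. As the sites of $\Delta^-$ lie in $D$,
the dots $(i,\alpha),(j,\gamma),(l,\delta)$ of $x$ form a bowtie.

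For the pattern 4231, the rectangle $[i,j]\times[\alpha,\beta]$ contains two
dots of $x$. Since $d(i-\hf,\alpha-\hf)=0$ and $d\le1$, it contains a dot of $w$
by \eqref{box}. Let $a$ be a maximal one. For $c\in R(a,(j,\beta))$, apply
\eqref{box} to $c\prec(j+\hf,\beta+\hf)$. Here $n_w=0$, and $d=1$ at the three
corners other than $c$, which lie in $\Delta^-$. So $c\in D$. By symmetry, $w$
has a dot $b$ in $[k,l]\times[\gamma,\delta]$ with $R((k,\gamma),b)\subset D$.
The remaining sites of $R(a,b)$ lie in $\Delta^-$, so $(*)$ holds.
\end{proof}

\begin{lemm}\label{incl}
We have $C(w)\subset Z(w)$.
\end{lemm}

\begin{proof}
Let $u\in C(w)$ have region $\Delta$. In type 4231, take the columns of
$P,a,b,Q$, where $a$ is the highest dot of $A$ and $b$ is the lowest dot of $B$.
In type 3412, take the columns of $N,E,W,S$. Then $\Delta\subset\Delta^+$, as
the frame is unchanged and the shadow can only shrink. From top to bottom, the
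dots of $u$ in these columns are
\[(P_1,a_2),\ (s,Q_2),\ (t,P_2),\ (Q_1,b_2)\quad\text{or}\quad
(s,W_2),\ (E_1,N_2),\ (W_1,S_2),\ (t,E_2),\]
where the dots of $A$ have rows $\le s$ and those of $B$ have rows $\ge t$. They
form the pattern 2143 or 1324. In the first case $\Delta^-$ is the frame minus
the points $\prec(s,a_2)$ or $\succ(t,b_2)$. In the second it is the part of the
frame between rows $s$ and $t$. In both cases it avoids the shadow of $(A,B)$.
So $\Delta^-\subset\Delta$, and $d=\chi_\Delta$ satisfies \eqref{sandwich}.
\end{proof}

\begin{theo}
The Bruhat-maximal elements of $Z(w)$ are the elements of $C(w)$. Hence the
conjecture of Lakshmibai and Sandhya holds.
\end{theo}

\begin{proof}
By Lemma \ref{incl} and Proposition \ref{anti}, $C(w)$ consists of pairwise
incomparable elements of $Z(w)$. By Lemma \ref{gash} and
Proposition~\ref{cover}, every element of $Z(w)$ lies below one of them.
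\end{proof}

\begin{thebibliography}{99}

\bibitem{bw} S. Billey, G. Warrington, Maximal singular loci of Schubert
varieties in $SL(n)/B$, \emph{Trans. Amer. Math. Soc.} {\bf 355} (2003),
3915--3945.

\bibitem{co} A. Cortez, Singularit\'es g\'en\'eriques et quasi-r\'esolutions des
vari\'et\'es de Schubert pour le groupe lin\'eaire, \emph{Adv. Math.} {\bf 178}
(2003), 396--445.

\bibitem{ga} V. Gasharov, Sufficiency of Lakshmibai--Sandhya singularity
conditions for Schubert varieties, \emph{Compositio Math.} {\bf 126} (2001),
47--56.

\bibitem{klr} C. Kassel, A. Lascoux, C. Reutenauer, The singular locus of a
Schubert variety, \emph{J. Algebra} {\bf 269} (2003), 74--108.

\bibitem{ls} V. Lakshmibai, B. Sandhya, Criterion for smoothness of Schubert
varieties in $Sl(n)/B$, \emph{Proc. Indian Acad. Sci. Math. Sci.} {\bf 100}
(1990), 45--52.

\bibitem{lse} V. Lakshmibai, C. S. Seshadri, Singular locus of a Schubert
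variety, \emph{Bull. Amer. Math. Soc.} {\bf 11} (1984), 363--366.

\bibitem{la} E. Lapid, A tightness property of relatively smooth permutations,
arXiv:1710.06115.

\bibitem{book} L. Manivel, \emph{Fonctions sym\'etriques, polyn\^omes de
Schubert et lieux de d\'eg\'en\'erescence}, Cours Sp\'ecialis\'es {\bf 3},
Soci\'et\'e Math\'ematique de France, 1998.

\bibitem{ma} L. Manivel, Le lieu singulier des vari\'et\'es de Schubert,
\emph{Internat. Math. Res. Notices} (2001), no.~16, 849--871;
arXiv:math/0102124.

\bibitem{ma2} L. Manivel, Generic singularities of Schubert varieties,
arXiv:math/0105239.

\end{thebibliography}
\end{document}
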